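\documentclass[onecolumn, 11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Algebraic Geometry Codes Attain the Exact List-Decoding Tradeoff of Linear Insertion/Deletion Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest asymptotic rate of a linear code that can be list decoded from a $\delta$-fraction of insertion and deletion (insdel) errors with list size $L$. For every $\delta\in(0,1)$ and $L\geq1$ it equals $\frac{T}{T+1}(1-\delta)$, where $T=\lfloor\log_2L\rfloor+1$. For $L=1$ this is the half-Singleton bound. For every $L\geq3$ it is smaller than the generalized half-Singleton bound $\frac{L}{L+1}(1-\delta)$ of Verma, Hollanti and Tajeddine, which therefore cannot be attained. It follows that at rate $R=1-\delta-\varepsilon$ the optimal list size of a linear code is exactly $2^{\lfloor R/\varepsilon\rfloor}$, provided $R/\varepsilon$ is not an integer. Our upper bound on the rate holds over every finite field. We match it, in characteristic two, with random Reed--Solomon codes over linear-sized fields and with randomly punctured algebraic geometry codes over constant-sized fields. The main tool is a general theorem on random puncturings that controls arbitrary linear relations among the symbols of several codewords, including relations between different coordinates.
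\end{abstract}

\section{Introduction}
A code for substitutions and erasures may assume that the receiver knows where each symbol belongs. Insertions and deletions, or \emph{insdel} errors, remove this assumption. Their study goes back to Levenshtein \cite{lev}. Over large constant alphabets the rate-distance tradeoff is known: Haeupler and Shahrasbi \cite{hs} constructed codes that correct a $\delta$-fraction of insdel errors with rate arbitrarily close to the Singleton bound $1-\delta$.

These codes are not linear, and they cannot be. A linear code that corrects one deletion has rate at most $1/2$ \cite{afc}. More generally, Cheng, Guruswami, Haeupler and Li \cite{cghl} proved the \emph{half-Singleton bound} $\frac{1-\delta}{2}+o(1)$ on the rate of a linear code, and showed that random linear codes approach it. Algebraic codes do so as well. Reed--Solomon (RS) codes attain the bound over very large fields \cite{cst}, and random RS codes approach it over linear-sized fields \cite{cglz}. Verma, Hollanti and Tajeddine \cite{vht1} then gave a general analysis of random puncturings, and used it to show that algebraic geometry (AG) codes approach the bound over constant-sized fields.

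\subsection{List decoding of linear codes}
It is natural to ask whether the lost half of the rate can be recovered by letting the decoder output a list of $L$ codewords. In the Hamming metric the value of a list is well understood. The optimal tradeoff is the generalized Singleton bound \cite{st}, and it is approached by random RS codes \cite{bgm,gz,agl} and by randomly punctured AG codes \cite{bdgz}.

Much less is known for insdel errors. Li, Gabrys and Farnoud \cite{lgf} showed that list-decodable linear codes can have rate approaching one. The authors of \cite{vht1} asked for structured codes with this property over constant-sized fields. In a subsequent paper \cite{vht2} they proved the \emph{generalized half-Singleton bound}
$$R\leq\frac{L}{L+1}(1-\delta)+o(1),$$
showed that its finite-length form is tight for a single error, and asked for codes that achieve it in general. If such codes existed, a list of size $O(1/\varepsilon)$ would bring linear codes within $\varepsilon$ of the Singleton bound.

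\subsection{Our results}
We show that such codes do not exist for $L\geq3$, and we find the true tradeoff. Let $R^*(\delta,L)$ be the supremum of the rates of arbitrarily long linear codes, over any finite fields, that list decode a $\delta$-fraction of insdel errors with list size $L$. We prove (Theorem \ref{main}) that
$$R^*(\delta,L)=\frac{T}{T+1}(1-\delta),\qquad T=\lfloor\log_2L\rfloor+1.$$
Thus the rate improves only when $L$ reaches a power of two. A list of size $2$ raises the factor from $1/2$ to $2/3$, a list of size $3$ gives nothing more, and a list of size $4$ gives $3/4$. Linear codes can approach the Singleton bound, but only with lists exponential in the inverse of the gap. For example, rate $0.99(1-\delta)$ requires $L\geq2^{98}$. The bound of \cite{vht2} allows $L=99$, and non-linear codes need only $L=1$.

First, we prove the upper bound, which already holds for deletions alone. Every linear code above the stated rate contains $2^T$ codewords $c+\sum_{i\in I}g_i$, $I\subseteq\{1,\dots,T\}$, with a long common subsequence. The codewords $g_i$ are supported on disjoint intervals of a prefix, and adding $g_i$ shifts $c$ by one position within the $i^{th}$ interval. Sperner's lemma provides intervals for which all the $g_i$ are nonzero. Lists built from sums of codewords with disjoint supports were used for list recovery in \cite{cz,ls}. There the input lists supply the alternative symbols, whereas here they must come from shifts of $c$.

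Next, we develop a framework for random puncturings. The row-exposure argument of \cite{vht1} treats two codewords. The members of a longer list may be linearly dependent, and their alignments tie different coordinates together. The latter feature also places the problem outside the theory of coordinate-wise linear properties \cite{lms,yz}. We therefore study arbitrary systems of linear relations. Theorem \ref{framework} says, roughly, that $e$ independent codewords of a randomly punctured $[n,k]$ code are very unlikely to satisfy a given system of more than $e(k+\varepsilon n)$ independent relations, whatever its shape. The key step is a rank statement for generic evaluation points, which we prove from scratch without the GM-MDS theorem. Passing to a minimal dense subspace is familiar from threshold theorems \cite{mrrsw,lms}, the passage from polynomials to curves follows \cite{bdg}, and the final probability estimate is a short form of the certificate argument of \cite{gz,agl,cglz}.

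Finally, we apply the framework in characteristic two. As in the argument of Zyablov and Pinsker \cite{zp}, a long list contains many independent codewords. We measure independence over $\F_2$, which makes the bound independent of the field size and leaves only a factor of two in the list size. The monotonicity of alignments removes this last factor. As a result, random RS codes with $q=n+2^{O(T^2/\varepsilon)}k$ and randomly punctured AG codes with $q=2^{O(T^2/\varepsilon)}$ come within $\varepsilon$ of $R^*(\delta,L)$. This answers the question of \cite{vht1}, and the case $L=1$ recovers the RS and AG results of that paper in characteristic two.

\section{Notation and preliminaries}
We write $[n]=\{1,\dots,n\}$. The field $\F_q$ has characteristic $p$ and algebraic closure $\Fb$. If $S$ is a space of vectors over $\F_p$ and $K$ is an extension field, then $S_K$ is the $K$-span of $S$. Orthogonal complements refer to the standard bilinear form.

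\subsection{Preliminaries on insertion/deletion errors}
The edit distance $d_{\mathrm{edit}}(x,y)$ is the least number of insertions and deletions that turn $x$ into $y$. If $\mathrm{LCS}(x,y)$ is the length of a longest common subsequence, then
\begin{equation}\label{lcs}
d_{\mathrm{edit}}(x,y)=|x|+|y|-2\,\mathrm{LCS}(x,y).
\end{equation}

\begin{definition}
A code $C\subseteq\F_q^n$ \emph{list decodes $t$ insdel errors with list size $L$} if every word $y$, of any length, is within edit distance $t$ of at most $L$ codewords. A $\delta$-fraction of errors means $t=\lfloor\delta n\rfloor$.
\end{definition}

\subsection{Algebraic preliminaries}\label{prelim}
A curve $\cX$ over $\F_q$ is always smooth, projective and geometrically irreducible. Let $G$ be an effective divisor of degree $Z$, let $\cF=\mathcal L(G)$ be its Riemann--Roch space, and let $\cX^\circ$ be the complement of the support of $G$. We use the following standard facts \cite{stich}. The space $\cF$ contains the constants and has dimension at least $Z+1-g$, where $g$ is the genus. A nonzero function in $\cF\otimes\Fb$ has at most $Z$ zeros on $\cX^\circ$, counted with multiplicity. A product of $w$ such functions lies in $\mathcal L(wG)\otimes\Fb$.

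For a tuple $\cP=(P_1,\dots,P_n)$ of distinct rational points of $\cX^\circ$, the associated AG code is
$$C_\cF(\cP)=\{(f(P_1),\dots,f(P_n))\mid f\in\cF\}.$$
If $Z<n$, then evaluation is injective and we identify functions with codewords. RS codes of dimension $k$ arise from the projective line with $G=(k-1)\infty$.

Let $q=r^2$. The Garcia--Stichtenoth tower \cite{gs} is a sequence of function fields $\mathcal T_1\subset\mathcal T_2\subset\cdots$ with constant field $\F_q$. The field $\mathcal T_m$ has genus at most $r^m$ and at least $(r-1)r^m$ rational places, and $\mathcal T_m/\mathcal T_{m-1}$ is an elementary abelian extension of degree $r$. Its intermediate fields let us treat all large block lengths.

\begin{lemma}\label{curves}
Let $r$ and $N>r$ be powers of two. There is a curve over $\F_{r^2}$ of genus at most $N$ with at least $(r-1)N$ rational points.
\end{lemma}
\begin{proof}
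Choose $m$ with $r^{m-1}<N\leq r^m$, and a field $E$ between $\mathcal T_{m-1}$ and $\mathcal T_m$ with $[\mathcal T_m:E]=d:=r^m/N$. The Hurwitz formula gives $d(g_E-1)<r^m$, so $g_E\leq N$. Each rational place of $\mathcal T_m$ lies over a rational place of $E$, and at most $d$ lie over the same one.
\end{proof}

\section{An upper bound on the rate of linear codes}
We need Sperner's lemma for the standard triangulation \cite{kuhn}. Consider the simplex of real vectors $b=(b_1,\dots,b_{T-1})$ with $0=b_0\leq b_1\leq\dots\leq b_T=N$, where $N$ is a positive integer. It has a triangulation on its integer points in which two vertices of a cell differ by at most one in each coordinate. If these points are labelled by $[T]$, and no point with $b_{i-1}=b_i$ has label $i$, then some cell carries all $T$ labels.

\begin{theorem}\label{converse}
Let $1\leq T\leq t\leq n$, and let $C$ be an $[n,k]$ linear code over any finite field with
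$$k\geq\frac{T}{T+1}(n-t)+4T.$$
Then $C$ contains $2^T$ distinct codewords with a common subsequence of length $n-t$. In particular, $C$ cannot list decode $t$ deletions with list size less than $2^T$.
\end{theorem}
\begin{proof}
Let $N=n-t+T$, and let $C'$ be the projection of $C$ onto its first $N$ coordinates. If the kernel of the projection has dimension at least $T$, then it contains $2^T$ codewords that begin with $N$ zeros, and we are done. Otherwise $k':=\dim C'\geq k-T+1$, and the hypothesis gives
$$(T+1)k'-TN\geq2T^2.$$

An integer point $b$ of the simplex cuts $[N]$ into intervals $J_i=\{b_{i-1}+1,\dots,b_i\}$, $i\in[T]$. Let $\mathcal S(b)$ be the space of all $(c,g_1,\dots,g_T)\in(C')^{T+1}$ with
\begin{align*}
g_i(j)&=0 &&\text{for } i\in[T],\ j\notin J_i,\\
c(j+1)-c(j)&=g_1(j)+\dots+g_T(j) &&\text{for } 1\leq j<N.
\end{align*}
These are $TN-1$ equations, so $\dim\mathcal S(b)\geq2T^2+1$. If all the $g_i$ vanish, then $c$ is constant. Hence, writing $D_i(b)$ for the dimension of the projection of $\mathcal S(b)$ onto the component $g_i$, we have $\sum_iD_i(b)\geq2T^2$.

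Label $b$ by an index $i$ with $D_i(b)\geq2T$. An empty interval has $D_i(b)=0$, so Sperner's lemma yields a cell with all labels. Fix a vertex $b$ of this cell, and let $b'$ be its vertex with label $i$. At most $T-1$ coordinates $j$ lie in different intervals for $b$ and $b'$. Each of them accounts for one equation of $\mathcal S(b)$ that is not an equation of $\mathcal S(b')$, and there are no others. Thus $D_i(b)\geq D_i(b')-(T-1)>T$. This holds for every $i$. The elements of $\mathcal S(b)$ with some $g_i=0$ therefore form a fraction at most $T2^{-T}<1$, and we can pick an element with every $g_i\neq0$.

The $g_i$ have disjoint supports, so the $2^T$ words $c_I=c+\sum_{i\in I}g_i$, $I\subseteq[T]$, are distinct. From $c_I$ delete the last coordinate of $J_i$ when $i\in I$, and the first coordinate of $J_i$ when $i\notin I$. Since $c(j)+g_i(j)=c(j+1)$ for $j\in J_i$ with $j<N$, what remains of $J_i$ is $c(b_{i-1}+2),\dots,c(b_i)$ in both cases. So all the $c_I$ share a subsequence of length $N-T=n-t$, and so do their preimages in $C$.
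\end{proof}

\section{Randomly punctured evaluation codes for list decoding}
In this section $\cX$, $G$, $Z$ and $\cF$ are as in Section \ref{prelim}. We fix a set of $M\geq n$ rational points of $\cX^\circ$, and $\cP$ is a uniformly random $n$-tuple of distinct points from this set. We first study a system of linear constraints at generic points, then at random points, and finally apply the result to lists.

\subsection{Generic evaluation points}
We describe constraints on a $w$-tuple of functions by an $\F_p$-subspace $S\subseteq(\F_p^w)^n$, in which its values at the $n$ points are required to lie. For $B\subseteq[n]$, let $S^B$ be the sum of $S$ and the space of all vectors supported on $B$. Thus $S^B$ releases the coordinates in $B$. For every subspace $U\subseteq\F_p^w$,
\begin{equation}\label{release}
\dim(S^B\cap U^n)\leq\dim(S\cap U^n)+w|B|.
\end{equation}

\begin{definition}
Let $c_w=w^22^w+2$. We call $S$ \emph{thin} if $\dim(S\cap U^n)\leq(n-Z-c_w)\dim U$ for every nonzero subspace $U\subseteq\F_p^w$.
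\end{definition}

\begin{lemma}\label{generic}
Let $S$ be thin and let $K=\Fb(\alpha_1,\dots,\alpha_n)$, where the $\alpha_j$ are indeterminates. Every $u\in K[X]^w$ of degree at most $Z$ with $(u(\alpha_1),\dots,u(\alpha_n))\in S_K$ is constant.
\end{lemma}
\begin{proof}
Let $V^B$ be the $K$-space of all $u\in K[X]^w$ of degree at most $Z$ with $(u(\alpha_j))_j\in S^B_K$. It is cut out by the equations $\sum_ja_j\cdot u(\alpha_j)=0$ for $a\in(S^B)^\perp$, and these do not involve $\alpha_j$ for $j\in B$. By \eqref{release}, for $|B|\leq w2^w$ and $U\neq0$ we have
\begin{equation}\label{stillthin}
\dim(S^B\cap U^n)\leq(n-Z-2)\dim U.
\end{equation}
Suppose that $V^\emptyset$ contains a non-constant element. We will contradict \eqref{stillthin}.

\emph{Step 1: Releasing a few coordinates gives many solutions.}
Let $|B|<w2^w$, and suppose that $V^{B\cup\{j\}}=V^B$ for all $j\in[n]$. Then the reduced echelon basis of $V^B$ has its entries in $\F_p(\alpha_i:i\neq j)$ for every $j$, and hence in $\F_p$. So $V^B$ contains a non-constant $u\in\F_p[X]^w$. Let $v\neq0$ be its leading coefficient. For $a\in(S^B)^\perp$, the coefficient of $\alpha_j^{\deg u}$ in the identity $\sum_ja_j\cdot u(\alpha_j)=0$ is $a_j\cdot v$, which must vanish. Therefore $\langle v\rangle^n\subseteq S^B$, contrary to \eqref{stillthin}.

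We can thus increase the dimension $w2^w$ times, releasing one coordinate each time. Fix a set $B$ with $|B|\leq w2^w$ such that $V:=V^B$ has dimension greater than $w2^w$.

\emph{Step 2: A stable span.}
By the \emph{span} of a $K$-subspace of $V$ we mean its $K(X)$-span in $K(X)^w$, and by its \emph{rank} the dimension of this span. Let $r(d)$ be the least rank of a subspace of codimension at most $d$ in $V$. Put $d_i=(2^i-1)w$, so that $d_{i+1}=2d_i+w$. Since $d_w<\dim V$, we have
$$w\geq r(d_0)\geq r(d_1)\geq\dots\geq r(d_w)\geq1.$$
Two consecutive terms are equal, so there is a $d$ with $r(d)=r(2d+w)=:r\geq1$. Fix a subspace $V_0\subseteq V$ of codimension at most $d$ and rank $r$, and let $\cU$ be its span. Then
\begin{equation}\label{stable}
\text{the span of every $V_1\subseteq V$ of codimension at most $d+w$ contains $\cU$.}
\end{equation}
Indeed, $V_0\cap V_1$ has codimension at most $2d+w$, so it has rank at least $r$ and spans $\cU$.

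\emph{Step 3: The stable span is defined over $\F_p$.}
Consider the following automorphisms $\tau$ of $K(X)$, where $\beta\in\Fb$:
\begin{enumerate}
\item[(a)] add $\beta$ to a single $\alpha_j$;
\item[(b)] add $\beta$ to $X$ and to every $\alpha_j$;
\item[(c)] apply an element of $\mathrm{Gal}(\Fb/\F_p)$ to the coefficients.
\end{enumerate}
They act semilinearly on polynomial vectors of degree at most $Z$, and preserve dimensions and ranks. In cases (b) and (c) we have $(\tau u)(\alpha_j)=\tau(u(\alpha_j))$, so $\tau V=V$. In case (a), $\tau$ preserves $V^{B\cup\{j\}}$. This space contains $V$, and hence also $\tau V$, with codimension at most $w$. In every case, then, $V\cap\tau V$ has codimension at most $w$ in $V$, and $V\cap\tau V_0$ has codimension at most $d+w$ in $V$. By \eqref{stable} we get $\cU\subseteq\tau\cU$, and so $\tau\cU=\cU$.

The entries of the reduced echelon basis of $\cU$ are therefore fixed by every $\tau$. As $\Fb$ is infinite, (a) shows that they do not depend on any $\alpha_j$. Then (b) shows that they do not depend on $X$, and (c) shows that they lie in $\F_p$. Hence $\cU=U_{K(X)}$ for an $r$-dimensional subspace $U\subseteq\F_p^w$. In particular, the elements of $V_0$ have all their coefficients in $U_K$.

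\emph{Step 4: Counting dimensions.}
Let $S'=S^B\cap U^n$. Consider the pairs $(u,z)$, where $u$ is a polynomial of degree at most $Z$ with coefficients in $U_K$ and $z\in S'_K$, and the linear map
$$\Phi(u,z)=(u(\alpha_j)-z_j)_{j\in[n]}\in(U_K)^n.$$
We claim that $\Phi$ is onto. Fix $j$, and let $H$ be the space of pairs with $z_j=0$ and $z_i=u(\alpha_i)$ for all $i\neq j$. Its equations do not involve $\alpha_j$, so it has a basis over $K_j=\Fb(\alpha_i:i\neq j)$. Every $u\in V_0$ with $u(\alpha_j)=0$ gives an element $(u,(u(\alpha_i))_i)$ of $H$. These $u$ form a subspace of codimension at most $d+w$ in $V$, so they span $\cU$ by \eqref{stable}.

Consequently the basis of $H$ contains $r$ pairs whose first components are independent over $K(X)$. Their determinant, in coordinates on $U$, is a nonzero polynomial in $K_j[X]$. It does not vanish at $\alpha_j$, which is transcendental over $K_j$. The images of these $r$ pairs under $\Phi$ thus span all vectors of $(U_K)^n$ supported on coordinate $j$. This proves the claim.

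It follows that $r(Z+1)+\dim S'\geq rn$, which contradicts \eqref{stillthin}.
\end{proof}

We now pass from polynomials to the curve. Say that $S$ is \emph{rigid at} $Q\in\cX^\circ(\Fb)^n$ if every $u\in(\cF\otimes\Fb)^w$ with $(u(Q_j))_j\in S_{\Fb}$ is constant. The points $Q_j$ need not be distinct.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item[(i)] A thin space $S$ is rigid at some $Q$.
\item[(ii)] If $S$ is rigid at $Q$ and $j\in[n]$, then $S$ stays rigid when $Q_j$ is replaced by any point of $\cX^\circ(\Fb)$, with at most $wZ$ exceptions.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a point $O\in\cX^\circ(\Fb)$ with local parameter $x$. The space $\cF\otimes\Fb$ has a basis $f_0=1,f_1,\dots,f_{k-1}$ in which $f_i=x^{o_i}+\text{higher terms}$ and $0=o_0<\dots<o_{k-1}\leq Z$. Form the matrix whose rows are indexed by the vectors $a$ in a basis of $S^\perp$, whose columns are indexed by pairs $(i,\ell)$ with $0\leq i<k$ and $\ell\in[w]$, and whose entries are $\sum_ja_{j,\ell}f_i(Q_j)$. The columns with $i=0$ do not depend on $Q$. If they have rank $\rho_0$, then $S$ is rigid at $Q$ exactly when the matrix has the largest possible rank $\rho=\rho_0+w(k-1)$.

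(i) Replace each $f_i(Q_j)$ by $\alpha_j^{o_i}$. By Lemma \ref{generic}, the resulting matrix has a nonzero minor of size $\rho$. The corresponding minor of the original matrix is a regular function on $(\cX^\circ)^n$. The lowest homogeneous part of its power series at $(O,\dots,O)$ is the nonzero minor just found, with the local parameters as variables. So this function is nonzero at some $Q$.

(ii) Choose the basis of $S^\perp$ so that at most $w$ of its vectors are nonzero in coordinate $j$, and take a minor of size $\rho$ that is nonzero at $Q$. At most $w$ rows depend on $Q_j$. As a function of $Q_j$, the minor is thus a nonzero element of $\mathcal L(wG)\otimes\Fb$, and it has at most $wZ$ zeros on $\cX^\circ$.
\end{proof}

\subsection{Random evaluation points}
\begin{definition}
A \emph{pattern of width $e$} is an $\F_p$-subspace $\cR$ of the space $\F_p^{e\times n}=(\F_p^e)^n$ of matrices. A tuple $(f_1,\dots,f_e)\in\cF^e$ \emph{satisfies} $\cR$ if $\sum_{i,j}a_{ij}f_i(P_j)=0$ for all $a\in\cR$. The tuple is \emph{independent} if no nontrivial $\F_p$-linear combination of the $f_i$ is a constant function.
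\end{definition}

\begin{theorem}\label{framework}
Let $h\geq c_e$ be an integer, and let $\cR$ be a pattern of width $e$ with $\dim\cR\geq e(Z+h)$. Put $s=\lfloor(h-c_e)/e\rfloor$ and $\eta=eZ/(M-n+1)$. Then
$$\Pr[\text{some independent tuple satisfies }\cR]\leq2^n\eta^s.$$
\end{theorem}
\begin{proof}
Choose a minimal nonzero subspace $W\subseteq\F_p^e$ with $\dim(\cR\cap W^n)\geq(Z+h)\dim W$, and let $w=\dim W$. A change of basis over $\F_p$ preserves independence, so we may assume that $W$ is spanned by the first $w$ unit vectors. Let $\cR'=\cR\cap W^n$, viewed inside $(\F_p^w)^n$, and let $S=(\cR')^\perp$. If an independent tuple satisfies $\cR$, then its first $w$ members show that $S$ is not rigid at $\cP$. We bound the probability of this event.

Let $U\subseteq\F_p^w$ be nonzero and put $W'=U^\perp$. Since $S\cap U^n=(\cR'+(W')^n)^\perp$, the minimality of $W$ gives
$$\dim(S\cap U^n)=n\dim U-\dim\cR'+\dim(\cR'\cap(W')^n)\leq(n-Z-h)\dim U.$$
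By \eqref{release}, $S^B$ is thin whenever $|B|\leq s$.

Call a pair $(B,i)$ \emph{safe} if $S^B$ is rigid at $(P_1,\dots,P_i,Q_{i+1},\dots,Q_n)$ for some choice of $Q_{i+1},\dots,Q_n$. By Lemma \ref{rigid}(i), $(B,0)$ is safe whenever $|B|\leq s$. Suppose that $(\emptyset,n)$ is unsafe, and set $B_0=\emptyset$ and $i_0=n+1$. For $\nu=1,\dots,s$ we proceed as follows. Given that $(B_{\nu-1},i_{\nu-1}-1)$ is unsafe, let $i_\nu$ be the least $i$ for which $(B_{\nu-1},i)$ is unsafe, and put $B_\nu=B_{\nu-1}\cup\{i_\nu\}$. Note that $1\leq i_\nu<i_{\nu-1}$.

The process can continue because $(B_\nu,i_\nu-1)$ is unsafe. Indeed, rigidity of $S^{B_\nu}$ does not depend on the point in coordinate $i_\nu$, so a witness for this pair could be taken to have $P_{i_\nu}$ there. As $S^{B_{\nu-1}}\subseteq S^{B_\nu}$, it would then also be a witness for $(B_{\nu-1},i_\nu)$.

We obtain indices $i_1>\dots>i_s$ for which all the events
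$$\mathcal E_\nu=\{(B_{\nu-1},i_\nu-1)\text{ is safe and }(B_{\nu-1},i_\nu)\text{ is unsafe}\}$$
occur. Now fix any set of $s$ indices. The event $\mathcal E_\nu$ depends only on $P_1,\dots,P_{i_\nu}$. By Lemma \ref{rigid}(ii), its probability given $P_1,\dots,P_{i_\nu-1}$ is at most $wZ/(M-n+1)\leq\eta$. Exposing the points in increasing order, we see that all $s$ events occur with probability at most $\eta^s$. There are at most $2^n$ sets of indices.
\end{proof}

\subsection{From patterns to lists}
From now on $p=2$. An \emph{alignment} is a strictly increasing map $\sigma:D\to[2n]$ with $D\subseteq[n]$. There are at most $2^{3n}$ alignments. Given alignments $\sigma_i:D_i\to[2n]$, their \emph{matching space} consists of the matrices $a$ over $\F_2$, with one row for each alignment, such that $a_{ij}=0$ for $j\notin D_i$ and
$$\sum_{(i,j):\ \sigma_i(j)=\ell}a_{ij}=0\qquad\text{for every }\ell\in[2n].$$
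If $f_i(P_j)=y_{\sigma_i(j)}$ for all $i$ and $j\in D_i$, then the tuple $(f_i)$ satisfies the matching space. The order of the symbols enters through the following observation.

\begin{lemma}\label{monotone}
Suppose that a matching space contains a matrix whose rows in a nonempty set $I$ all equal $x\neq0$, and whose other rows are zero. If $j$ is the largest index in the support of $x$, then the maximum of $\sigma_i(j)$ over $i\in I$ is attained an even number of times. If $j$ is the smallest such index, the same holds for the minimum.
\end{lemma}
\begin{proof}
Let $j$ be the largest index and let $\ell$ be the maximum. For $i\in I$ and $j'<j$ in the support we have $\sigma_i(j')<\sigma_i(j)\leq\ell$. So the equation for $\ell$ counts, modulo two, the $i\in I$ with $\sigma_i(j)=\ell$. The other case is symmetric.
\end{proof}

\begin{theorem}\label{lists}
Let $q$ be even, let $T\geq1$ be an integer, and let $\delta,\varepsilon\in(0,1)$. Suppose that
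$$Z<\left(\frac{T}{T+1}(1-\delta)-\frac{\varepsilon}{2}\right)n\qquad\text{and}\qquad M\geq n+2^{73T^2/\varepsilon}Z,$$
and that $n$ is sufficiently large in terms of $T$ and $\varepsilon$. Then, with probability at least $1-2^{-n}$, the code $C_\cF(\cP)$ list decodes a $\delta$-fraction of insdel errors with list size $2^{T-1}$.
\end{theorem}
\begin{proof}
Put $t=\lfloor\delta n\rfloor$, $A=n-t$, $h=\lfloor\varepsilon n/2\rfloor$ and $\kappa=Z+h$. Then
\begin{equation}\label{gap}
TA>(T+1)\kappa,\qquad\text{and in particular}\qquad A>\kappa\geq Z.
\end{equation}
Below we construct four kinds of patterns. Each has width at most $T+1$ and is determined by at most $T+1$ alignments, so there are at most $2^{3(T+1)n+2}$ of them. For large $n$, Theorem \ref{framework} applies to each width $e\leq T+1$ with $\eta\leq2^{-72T^2/\varepsilon}$ and $s\geq\varepsilon n/(8T)$. Hence, except with probability $2^{3(T+1)n+2}\cdot2^n\cdot2^{-9Tn}\leq2^{-n}$, the following holds.
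\begin{quote}
$(*)$ If an independent $e$-tuple satisfies one of these patterns, then the pattern has dimension less than $e\kappa$.
\end{quote}

Assume $(*)$. Let $y$ be a word of length $m$, let $\Lambda\subseteq\cF$ be the set of codewords within edit distance $t$ of $y$, and suppose that $|\Lambda|>2^{T-1}$. Then $A\leq m\leq2n$. By \eqref{lcs}, every $f\in\Lambda$ has an alignment $\sigma:D\to[m]$ with $f(P_j)=y_{\sigma(j)}$ on $D$ and $|D|\geq(m+A)/2$. So the matching space of any $e\geq2$ members of $\Lambda$ has dimension at least
\begin{equation}\label{matchdim}
e\cdot\frac{m+A}{2}-m\geq(e-1)A.
\end{equation}
Let $\bar\Lambda$ be the image of $\Lambda$ in $\cF/\F_q$, and let $E$ be its $\F_2$-span.

\emph{Step 1: $\dim E\leq T$.}
Otherwise $\Lambda$ contains an independent $(T+1)$-tuple. Its matching space, our first kind of pattern, has dimension at least $TA>(T+1)\kappa$. This contradicts $(*)$.

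\emph{Step 2: The members of $\Lambda$ are non-constant and distinct modulo constants.}
Let $f_1\neq f_2$ lie in $\Lambda$. Their edit distance is at most $2t$, so they have a common subsequence of length $A$. If $f_1$ were constant, then $f_2-f_1$ would have $A>Z$ zeros. So no member is constant.

Suppose that $f_2=f_1+\beta$ with $\beta\in\F_q\setminus\{0\}$. Then $\sigma_1(j)\neq\sigma_2(j)$ on $D_1\cap D_2$. By Lemma \ref{monotone}, the map that adds the two rows is injective on the matching space. Apply it to the matrices whose second row has even weight. The image, our second kind of pattern, has width one and dimension at least $A-1\geq\kappa$, and $f_1$ satisfies it. This contradicts $(*)$.

\emph{Step 3: The list contains a dependent triple.}
We now know that $\bar\Lambda\subseteq E\setminus\{0\}$ and $|\bar\Lambda|>2^{T-1}\geq|E|/2$. So $\dim E=T$. Fix $f_1\in\Lambda$. The set $\bar\Lambda$ meets its translate by the image of $f_1$, so there are $f_0,f_2\in\Lambda$ and $\beta\in\F_q$ with
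$$f_0=f_1+f_2+\beta.$$
The pair $(f_1,f_2)$ is independent, because $f_0,f_1,f_2$ are non-constant. Extend it to an independent tuple $(f_1,\dots,f_T)$ from $\Lambda$. Let $\cR$ be the matching space of $(f_0,\dots,f_T)$, so that $\dim\cR\geq TA$ by \eqref{matchdim}.

Let $\varphi$ be the linear map that adds row $0$ to rows $1$ and $2$ and then deletes row $0$. Apply $\varphi$ to the matrices of $\cR$ whose row $0$ has even weight. The image, our third kind of pattern, is satisfied by $(f_1,\dots,f_T)$. By $(*)$ it has dimension at most $T\kappa-1$. Together with \eqref{gap} this gives
$$\mu:=\dim(\cR\cap\ker\varphi)\geq(TA-1)-(T\kappa-1)>\kappa.$$

\emph{Step 4: The triple agrees too often.}
In a matrix of $\cR\cap\ker\varphi$, rows $0$, $1$ and $2$ equal a common vector $x$ supported on $D_0\cap D_1\cap D_2$, and the other rows vanish. Let $J^+$ be the set of $j\in D_0\cap D_1\cap D_2$ for which exactly two of $\sigma_0(j),\sigma_1(j),\sigma_2(j)$ equal their maximum. Define $J^-$ in the same way with the minimum. These sets are disjoint. By Lemma \ref{monotone}, every such $x\neq0$ is nonzero somewhere on $J^+$ and somewhere on $J^-$. Hence $|J^+|\geq\mu$ and $|J^-|\geq\mu$.

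At each $j\in J^+\cup J^-$, two of the three alignments coincide, so two of the three functions agree at $P_j$. According to which two, we get one of the relations
$$f_1(P_j)+f_2(P_j)=0,\qquad f_1(P_j)=\beta,\qquad f_2(P_j)=\beta.$$
These are at least $2\mu$ relations on distinct coordinates. The sums of them that use an even number of relations of the last two types form our fourth kind of pattern. It has width two and dimension at least $2\mu-1\geq2\kappa$, and the independent pair $(f_1,f_2)$ satisfies it. This contradicts $(*)$, so $|\Lambda|\leq2^{T-1}$.
\end{proof}

\section{Specializing to Reed--Solomon and algebraic geometry codes}
We now check the hypotheses of Theorem \ref{lists} for two families and compare the outcome with Theorem \ref{converse}. In the two corollaries, $T\geq1$ is an integer, $\delta,\varepsilon\in(0,1)$, $\lambda=2^{73T^2/\varepsilon}$, the length $n$ is sufficiently large, and
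$$1\leq k\leq\left(\frac{T}{T+1}(1-\delta)-\varepsilon\right)n.$$

\subsection{Reed--Solomon codes}
\begin{corollary}\label{RS}
Let $q\geq n+\lambda k$ be a power of two. With probability at least $1-2^{-n}$, the $[n,k]_q$ Reed--Solomon code on a uniformly random tuple of distinct points list decodes a $\delta$-fraction of insdel errors with list size $2^{T-1}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{lists} to the projective line, with $Z=k-1$ and $M=q$.
\end{proof}

\subsection{Algebraic geometry codes}
\begin{corollary}\label{AG}
Fix a power of two $r\geq8\lambda/\varepsilon$, and let $q=r^2$. For every sufficiently large $n$ there are a curve over $\F_q$ and a rational point $P_\infty$ on it with the following property. Let $g$ be the genus, let $G=(k-1+g)P_\infty$, and let $\cP$ be a uniformly random $n$-tuple of distinct rational points other than $P_\infty$. Then $C_{\mathcal L(G)}(\cP)$ has dimension at least $k$, and with probability at least $1-2^{-n}$ it list decodes a $\delta$-fraction of insdel errors with list size $2^{T-1}$.
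\end{corollary}
\begin{proof}
Choose a power of two $N$ with $\varepsilon n/4<N\leq\varepsilon n/2$. Take the curve of Lemma \ref{curves}, and any rational point $P_\infty$. Then $Z=k-1+g<k+\varepsilon n/2$, so $Z$ satisfies the hypothesis of Theorem \ref{lists}. In particular $Z<n$, and the dimension is at least $k$ by Riemann--Roch. The number of available points is
$$M\geq(r-1)N-1\geq2\lambda n-n/4-1\geq n+\lambda Z.$$
Theorem \ref{lists} now applies.
\end{proof}

\subsection{The optimal tradeoff}
\begin{theorem}\label{main}
For every $\delta\in(0,1)$ and every integer $L\geq1$,
$$R^*(\delta,L)=\frac{T}{T+1}(1-\delta),\qquad T=\lfloor\log_2L\rfloor+1.$$
Every smaller rate is achieved by AG codes over a fixed field. The value is the same if only deletions occur.

Moreover, let $R=1-\delta-\varepsilon$ with $R,\varepsilon>0$, and suppose that $R/\varepsilon$ is not an integer. The least list size with which arbitrarily long linear codes of rate at least $R$ can list decode a $\delta$-fraction of insdel errors is $2^{\lfloor R/\varepsilon\rfloor}$.
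\end{theorem}
\begin{proof}
We have $2^{T-1}\leq L<2^T$. Theorem \ref{converse} gives the upper bound, using deletions only, as soon as $\lfloor\delta n\rfloor\geq T$. Corollary \ref{AG} gives the lower bound. For the last statement, note that $R<\frac{T}{T+1}(1-\delta)$ if $T>R/\varepsilon$, while $R>\frac{T}{T+1}(1-\delta)$ if $T<R/\varepsilon$. The least admissible $T$ is therefore $\lfloor R/\varepsilon\rfloor+1$, and the least $L$ with this value of $T$ is $2^{\lfloor R/\varepsilon\rfloor}$.
\end{proof}

\section{Conclusions and future work}
We found the optimal asymptotic rate of linear insdel codes for every list size and every error fraction, and showed that random RS codes and randomly punctured AG codes approach it. A list does recover the half of the rate that linearity costs, but each step from $\frac{T}{T+1}$ to $\frac{T+1}{T+2}$ requires the list size to double.

Theorems \ref{converse} and \ref{framework} hold in every characteristic, but the exact list size in Theorem \ref{lists} relies on characteristic two. We do not know whether fields of odd characteristic, and prime fields in particular, allow the same tradeoff. We have not tried to optimize the dependence of the field size on $T$, and the optimal tradeoff over a fixed small field remains open.

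Finally, our codes are randomized and we do not give an efficient list decoder. It would be interesting to reach $R^*(\delta,L)$ with explicit codes and polynomial-time decoding.

\end{document}
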